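# Convolution quadrature for heat transmission problems with moving and free interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convolution quadrature (CQ) was designed for time-invariant problems. We show that BDF-based CQ, with its usual kernels, also solves heat problems on moving interfaces without loss of order. For transmission problems, a Galerkin-CQ scheme with an explicit local correction is stable with no relation between mesh size and time step, and has full order up to four for every smooth motion. The single layer equation needs no correction. For the Stefan problem with surface tension and kinetic undercooling, a linearly implicit CQ time discretization converges with full order up to five.

## 1 Introduction

Heat potentials are especially attractive when the geometry moves, because no changing volume has to be meshed. They have long been used to simulate crystal growth [23], and fast solvers for moving boundaries are still being developed [26].

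The analysis of time-marching schemes has not kept pace. The coercivity theory behind space-time Galerkin methods [3, 8] extends to moving domains [5], and Nyström schemes for Dirichlet and Neumann problems are studied in [24]. For the marching schemes of [26], unconditional stability is known for the lowest order method on stationary convex domains [4]; see [26, Remark 3.2].

On a fixed boundary, convolution quadrature [17, 19] gives stable schemes of high order that need no integration in time. Qiu, Rieder, Sayas and Zhang [21] analyzed Galerkin-CQ for heat transmission problems by rewriting it as time stepping for a non-standard evolution equation. Their Runge–Kutta estimates were sharpened in [22]. This theory, like the variable step version of CQ [16], rests on a time-independent transfer function, and a moving interface has none.

We keep the CQ kernels and integrate each past density over the surface on which it lived. We obtain four kinds of results.

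- **(a)** For the transmission problem of [21] on a smoothly moving interface, the scheme based on BDF($p$), $p\le5$, is stable uniformly in the boundary element spaces (Theorem 4.4).
- **(b)** It converges with order $p$ for $p\le4$, and also for $p=5$ if the motion is monotone (Theorem 5.4).
- **(c)** For the single layer equation and $p\le2$, stability survives arbitrary motion, remeshing and changes of topology (Proposition 4.5).
- **(d)** When the interface is unknown and obeys the Stefan and Gibbs–Thomson laws, the time discretization converges with order $p$ for $p\le5$ (Theorem 6.1).

We know of no earlier error analysis of CQ on moving boundaries. Nor do we know a convergence proof for a boundary integral discretization of the problem in (d) in more than one dimension. For a spatially semidiscrete finite element method, see [25].

High order is unexpected here. When the interface passes a point, the single layer potential has a kink in time and the double layer potential has a jump. The truncation error of BDF is therefore $O(1)$ or $O(1/k)$ in a layer whose width is comparable to the time step $k$. Eulerian volume methods avoid this by extending the solution across the boundary [15]. We leave the layer in place and compute it (Proposition 5.1). The integral equations see it only at the present interface, and there causality helps. Either all the recent interfaces lie on one side of a given point, and the difference formula acts on a smooth function, or they all lie within $O(k^2)$ of it. For transmission problems a few local terms remain, and we subtract them.

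Several ingredients are borrowed. The reading of CQ as Rothe's method appears in [6], and that of a Galerkin method as an exotic transmission problem in [14, 21]. The implicit Euler method on varying subspaces is studied in [11]. The multipliers of [20] were applied to moving surfaces in [18]. The use of discrete maximal regularity for nonlinear problems follows [1].

Sections 2 and 3 present the problem and the method. Section 4 treats stability, Section 5 convergence, and Section 6 the free boundary problem. An appendix states the results we quote.

**Notation.** We fix $T>0$ and write $t_n=nk$ for $n\le N$, where $t_N\le T$. A function or sequence is *causal* if it vanishes for $t\le0$ or $n\le0$. Smooth means $C^\infty$. The norm and inner product of $L^2(\mathbb R^d)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_{s,\Gamma}$ is the norm of $H^s(\Gamma)$. The polar set of a subspace $X$ is $X^\circ$. The constants $C$ and $k_0$ may depend on $T$, $p$, the materials and the motion, and in error estimates on the solution. They never depend on $k$ or on the discrete spaces.

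## 2 Model problem and integral formulation

Let $d\in\{2,3\}$, let $\Omega_-(0)\subset\mathbb R^d$ be a bounded open set with smooth boundary, and let $\Omega_+(0)$ be its exterior. Let $\Phi_t$, with $\Phi_0=I$, be the flow of a smooth, compactly supported, time-dependent vector field $\mathbf w$. We set
$$\Omega_\pm(t)=\Phi_t(\Omega_\pm(0)),\qquad\Gamma(t)=\partial\Omega_-(t),\qquad\Sigma=\{(x,t):x\in\Gamma(t),\ t\le T\}.$$
The normal $\nu$ points into $\Omega_+(t)$, the normal velocity is $V=\mathbf w\cdot\nu$, and $\mathcal H=\operatorname{div}_\Gamma\nu$ is the curvature. The one-sided traces are $\gamma^\pm$ and $\partial_\nu^\pm$, and $[\![v]\!]=\gamma^-v-\gamma^+v$.

Near $\Gamma(t)$, let $\sigma(\cdot,t)$ be the signed distance, positive in $\Omega_-(t)$. Let $f^e$ be the extension of a surface function $f$ that is constant along normals. We write $O(\sigma^i)$ for $\sigma^i$ times a smooth function. Then
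$$\nabla\sigma=-\nu^e,\qquad\partial_t\sigma=V^e,\qquad\Delta\sigma=-\mathcal H^e+O(\sigma).$$

Given constants $\rho_\pm,\kappa_\pm>0$ and causal data $\beta=(\beta_1,\beta_0)$, we look for a causal $u$, continuous in time with values in $L^2(\mathbb R^d)$, such that
$$\begin{aligned}\rho_\pm\partial_tu&=\kappa_\pm\Delta u&&\text{in }\Omega_\pm(t),\\ [\![u]\!]&=\beta_0&&\text{on }\Gamma(t),\\ (\kappa_-\partial_\nu^-u+\rho_-V\gamma^-u)-(\kappa_+\partial_\nu^+u+\rho_+V\gamma^+u)&=\beta_1&&\text{on }\Gamma(t).\end{aligned}\tag{2.1}$$
The last line is the heat balance at the interface. For $\mathbf w=0$ this is the problem of [21].

A pair of densities $\psi=(\lambda,\phi)$ on $\Gamma(t)$ defines distributions $F_\pm\psi$ on $\mathbb R^d$ by
$$\langle F_\pm\psi,v\rangle=\langle\lambda,v\rangle_{\Gamma(t)}-\kappa_\pm\langle\partial_\nu v,\phi\rangle_{\Gamma(t)}.$$
The heat potential $\mathcal P_\pm\psi$ is the causal solution of $(\rho_\pm\partial_t-\kappa_\pm\Delta)U=F_\pm\psi$, which is unique among continuous $H^{-2}(\mathbb R^d)$-valued functions. It is the single layer potential of $\lambda$ minus the double layer potential of $\phi$.

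**An integral system.** We take as unknowns
$$\lambda=\kappa_-\partial_\nu^-u+\rho_-V\gamma^-u,\qquad\phi=\gamma^-u.$$
Green's formula and the transport theorem give
$$u\,1_{\Omega_-}=\mathcal P_-\psi,\qquad u\,1_{\Omega_+}=\mathcal P_+(\beta-\psi).\tag{2.2}$$
Each potential vanishes on the opposite side. In terms of the traces from that side, $\mathcal T_\pm U=(\gamma^\mp U,\kappa_\pm\partial_\nu^\mp U)$, we obtain the Costabel–Stephan system [9]
$$\mathcal T_-\mathcal P_-\psi-\mathcal T_+\mathcal P_+(\beta-\psi)=0.\tag{2.3}$$

For a single material we also consider the single layer equation
$$\gamma\mathcal P(\lambda,0)=g,\tag{2.4}$$
which solves the Dirichlet problem on both sides of $\Gamma(t)$.

## 3 Multistep CQ on a moving interface

### 3.1 Discrete potentials

Fix $1\le p\le5$, write $\Gamma_n=\Gamma(t_n)$, and let
$$\delta(\zeta)=\sum_{j=1}^p\frac{(1-\zeta)^j}{j}=\sum_{j=0}^p\delta_j\zeta^j,\qquad\partial_kv_n=\frac1k\sum_{j=0}^p\delta_jv_{n-j}.$$
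We drop the sign of the material for a moment. If $G(x;s)$ is the fundamental solution of $\rho s-\kappa\Delta$, the usual CQ kernels are defined by $G(x;\delta(\zeta)/k)=\sum_j\omega_j(x)\zeta^j$. For a causal sequence $\psi_n\in H^{-1/2}(\Gamma_n)\times H^{1/2}(\Gamma_n)$, we set
$$(\mathcal P^k\psi)_n(x)=\sum_{j=1}^n\int_{\Gamma_j}\Big(\omega_{n-j}(x-y)\lambda_j(y)-\kappa\,\partial_{\nu(y)}\omega_{n-j}(x-y)\,\phi_j(y)\Big)\,d\Gamma_y.$$
Equivalently, $U=\mathcal P^k\psi$ is the causal solution in $L^2(\mathbb R^d)$ of
$$(\rho\,\partial_k-\kappa\Delta)U_n=F\psi_n.\tag{3.1}$$
Thus $U_n$ is a steady-state layer potential on $\Gamma_n$ plus an element of $H^2(\mathbb R^d)$. It has traces and normal derivatives on $\Gamma_n$, with $[\![U_n]\!]=\phi_n$ and $\kappa(\partial_\nu^--\partial_\nu^+)U_n=\lambda_n$.

### 3.2 The algorithm

We pull densities back to $\Gamma_0$ by $\hat\phi=\phi\circ\Phi_{t_n}$ and $\langle\hat\lambda,\hat\phi\rangle_{\Gamma_0}=\langle\lambda,\phi\rangle_{\Gamma_n}$. Given closed subspaces $X_h\subset H^{-1/2}(\Gamma_0)$ and $Y_h\subset H^{1/2}(\Gamma_0)$, let
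$$X_n=\{\lambda:\hat\lambda\in X_h\},\qquad Y_n=\{\phi:\hat\phi\in Y_h\}.$$
When $p\le2$, the spaces $X_n$ and $Y_n$ may instead be arbitrary closed subspaces, unrelated from one step to the next.

Let $\chi_-=1_{\Omega_-(t)}$ and $\chi_+=-1_{\Omega_+(t)}$, so that $[\![\chi_\pm]\!]=1$. Near $\Gamma(t)$ we define
$$A_\pm\psi=\chi_\pm\frac{\rho_\pm}{2\kappa_\pm}\sigma^2\phi^e,\qquad\mathbf B_\pm\psi=\chi_\pm\rho_\pm\Big(\sigma\phi^e+\frac{\sigma^2}2\big(\mathcal H\phi-\lambda/\kappa_\pm\big)^e\Big)\nabla\sigma.$$
The local corrections and the corrected boundary operators are
$$(\mathcal C_\pm\psi)_n=\big(\partial_kA_\pm\psi,\ \nu\cdot\partial_k\mathbf B_\pm\psi\big)_n\Big|_{\Gamma_n},\qquad\mathcal R_\pm=\mathcal T_\pm\mathcal P_\pm^k-\mathcal C_\pm.$$
The differences are taken at a fixed $x\in\Gamma_n$, and $\nu=\nu(x,t_n)$. For $k\le k_0$ and $j\le p$, the nearest-point maps $\Gamma_n\to\Gamma_{n-j}$ are uniformly smooth diffeomorphisms, so the corrections make sense for densities in the trace spaces. Since $\sigma(x,t_n)=0$, they involve past densities only. They vanish if the interface is at rest.

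The method for (2.1) looks for $\psi_n^h=(\lambda_n^h,\phi_n^h)\in X_n\times Y_n$ with
$$\big(\mathcal R_-\psi^h-\mathcal R_+(\beta-\psi^h)\big)_n\in X_n^\circ\times Y_n^\circ,\qquad n\ge1,\tag{3.2}$$
where $\beta_n=\beta(t_n)$. The temperature $u_n^h$ is $(\mathcal P^k_-\psi^h)_n$ in $\Omega_-(t_n)$ and $(\mathcal P^k_+(\beta-\psi^h))_n$ in $\Omega_+(t_n)$. Each step solves one steady-state Costabel–Stephan system on $\Gamma_n$.

The method for (2.4) has no correction. It looks for $\lambda_n^h\in X_n$ with
$$\gamma\big(\mathcal P^k(\lambda^h,0)\big)_n-g(t_n)\in X_n^\circ,\tag{3.3}$$
and sets $u^h=\mathcal P^k(\lambda^h,0)$.

## 4 Stability

### 4.1 Functional framework

As in [21], we work with pairs $\mathbf v=(v_-,v_+)$ of fields, each defined on both sides of the interface. Let $\|\cdot\|_{1,n}$ be the norm of $H^1(\mathbb R^d\setminus\Gamma_n)$, and set
$$(\mathbf u,\mathbf v)_H=\sum_\pm\rho_\pm(u_\pm,v_\pm),\qquad[\mathbf u,\mathbf v]_n=\sum_\pm\kappa_\pm(\nabla u_\pm,\nabla v_\pm)_{\mathbb R^d\setminus\Gamma_n},\qquad|\mathbf v|_n^2=[\mathbf v,\mathbf v]_n.$$
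We use the traces
$$\mathsf j\mathbf v=[\![v_-]\!],\qquad\mathsf g\mathbf v=\gamma^+v_--\gamma^-v_+,\qquad\mathsf n\mathbf v=\kappa_-\partial_\nu^+v_--\kappa_+\partial_\nu^-v_+,$$
and the spaces
$$\mathcal V_n=\{\mathbf v\in H^1(\mathbb R^d\setminus\Gamma_n)^2:[\![v_-]\!]+[\![v_+]\!]=0\},\qquad\mathcal W_n=\{\mathbf v\in\mathcal V_n:\mathsf j\mathbf v\in Y_n,\ \mathsf g\mathbf v\in X_n^\circ\}.$$

Let $\mathbf P\psi=(\mathcal P_-^k\psi,-\mathcal P_+^k\psi)$, $\mathcal R=\mathcal R_-+\mathcal R_+$ and $\mathcal C=\mathcal C_-+\mathcal C_+=(\mathcal C^D,\mathcal C^N)$. If $\mathbf u=\mathbf P\psi$, then
$$\mathbf u_n\in\mathcal V_n,\qquad\mathsf j\mathbf u=\phi,\qquad\mathcal R\psi=(\mathsf g\mathbf u,\mathsf n\mathbf u)-\mathcal C\psi.$$
Integration by parts in (3.1) gives
$$(\partial_k\mathbf u_n,\mathbf v)_H+[\mathbf u_n,\mathbf v]_n=\langle\lambda_n,\mathsf g\mathbf v\rangle+\langle\mathsf n\mathbf u_n,\mathsf j\mathbf v\rangle\qquad\forall\,\mathbf v\in\mathcal V_n.\tag{4.1}$$
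Taking $\mathbf v=(v,0)$ with $v\in H^1(\mathbb R^d)$, and using the multiplicative trace inequality, we get
$$\|\lambda_n\|_{-1/2,\Gamma_n}\le C\big(\|\mathbf u_n\|_{1,n}+\|\partial_k\mathbf u_n\|\big),\qquad\|\phi_n\|_{0,\Gamma_n}^2\le C\|\mathbf u_n\|\,\|\mathbf u_n\|_{1,n}.\tag{4.2}$$

**Proposition 4.1.** *For $k\le k_0$, the schemes (3.2) and (3.3) are uniquely solvable.*

*Proof.* The corrections do not contain $\psi_n$. The bilinear form of step $n$ is therefore the right side of (4.1) with vanishing history. Its value on the diagonal is $\delta_0k^{-1}(\mathbf u_n,\mathbf u_n)_H+|\mathbf u_n|_n^2$, so it is coercive by (4.2) and the trace theorem. The scheme (3.3) corresponds to equal materials and $Y_n=\{0\}$. ∎

The transport operator $T_nv=v\circ\Phi_{t_{n-1}}\circ\Phi_{t_n}^{-1}$ satisfies
$$\|T_n\mathbf v\|\le C\|\mathbf v\|,\qquad|T_n\mathbf v|_n\le(1+Ck)|\mathbf v|_{n-1}.$$
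For transported boundary spaces it maps $\mathcal W_{n-1}$ onto $\mathcal W_n$.

**Lemma 4.2.** *If $|m-n|\le p$, $v\in H^1(\mathbb R^d\setminus\Gamma_{n-1})$ and $z\in H^1(\mathbb R^d\setminus\Gamma_m)$, then*
$$|(z,T_nv-v)|\le Ck\big(\|z\|\,\|v\|_{1,n-1}+\|z\|_{1,m}\|v\|\big).$$

*Proof.* Extend $v|_{\Omega_\pm(t_{n-1})}$ to $v^\pm\in H^1(\mathbb R^d)$, boundedly in both $L^2$ and $H^1$. Define $z^\pm$ in the same way from $\Omega_\pm(t_m)$. Then
$$T_nv-v=\sum_\pm(T_nv^\pm-v^\pm)1_{\Omega_\pm(t_n)}+(v^--v^+)\big(1_{\Omega_-(t_n)}-1_{\Omega_-(t_{n-1})}\big).$$
The sum has $L^2$ norm at most $Ck\|v\|_{1,n-1}$. The last term is supported in a strip $S$ of width $Ck$ around $\Gamma_n$. Integrating the multiplicative trace inequality over parallel surfaces gives $\|f\|_{L^2(S)}^2\le Ck\|f\|\,\|f\|_{H^1}$. We apply this to $v^\pm$ and $z^\pm$. ∎

### 4.2 An exotic transmission problem

For causal sequences we define
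$$\mathcal N_n(\mathbf u)^2=\max_{m\le n}\|\mathbf u_m\|^2+k\sum_{m\le n}\|\mathbf u_m\|_{1,m}^2,\qquad\|a\|_{-,n}^2=k\sum_{m\le n}\|a_m\|_{-1/2,\Gamma_m}^2,$$
$$\|b\|_{+,n}^2=k\sum_{m\le n}\Big(\|b_m\|_{1/2,\Gamma_m}^2+k^{-2}\|\hat b_m-\hat b_{m-1}\|_{0,\Gamma_0}^2\Big).$$
Given four such sequences, we abbreviate $D_n=\|a\|_{-,n}+\|f\|_{-,n}+\|b\|_{+,n}+\|g\|_{+,n}$.

**Proposition 4.3.** *Let $k\le k_0$, and suppose that $\mathbf u=\mathbf P\psi$ satisfies*
$$\lambda_m-a_m\in X_m,\qquad\phi_m-b_m\in Y_m,\qquad\mathsf g\mathbf u_m-g_m\in X_m^\circ,\qquad\mathsf n\mathbf u_m-f_m\in Y_m^\circ$$
*for all $m$. Then $\mathcal N_n(\mathbf u)\le CD_n$ for all $n\le N$.*

*Proof.* Choose a right inverse $E:H^{1/2}(\Gamma_0)\to H^1(\mathbb R^d)$ of the trace that is also bounded from $L^2(\Gamma_0)$ to $L^2(\mathbb R^d)$. The lifting
$$\mathbf L_m=\big(E\hat g_m+1_{\Omega_-(0)}E\hat b_m,\ 1_{\Omega_+(0)}E\hat b_m\big)\circ\Phi_{t_m}^{-1}$$
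lies in $\mathcal V_m$ and satisfies $\mathsf j\mathbf L_m=b_m$, $\mathsf g\mathbf L_m=g_m$ and $\mathcal N_n(\mathbf L)\le CD_n$. Hence $\mathbf z_m=\mathbf u_m-\mathbf L_m\in\mathcal W_m$. By (4.1), for all $\mathbf v\in\mathcal W_m$,
$$(\partial_k\mathbf z_m,\mathbf v)_H+[\mathbf z_m,\mathbf v]_m=\langle a_m,\mathsf g\mathbf v\rangle+\langle f_m,\mathsf j\mathbf v\rangle-(\partial_k\mathbf L_m,\mathbf v)_H-[\mathbf L_m,\mathbf v]_m.\tag{4.3}$$

The difference $\partial_k\mathbf L_m$ is a fixed linear combination of the quotients
$$k^{-1}(\mathbf L_i-T_i\mathbf L_{i-1})+k^{-1}(T_i\mathbf L_{i-1}-\mathbf L_{i-1}),\qquad m-p<i\le m.$$
The first term is bounded in $L^2$ by the difference quotients of $\hat b$ and $\hat g$. Lemma 4.2 applies to the second. The right side of (4.3) is therefore at most $M_m\|\mathbf v\|_{1,m}$, where $k\sum_{m\le n}M_m^2\le CD_n^2$.

Let $\eta$ and $\mathcal G_m$ be as in Theorem A.1, and test (4.3) with $\mathbf v=\mathbf z_m-\eta T_m\mathbf z_{m-1}$. For $p\le2$ we have $\eta=0$, so no relation between the spaces is needed. We split
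$$(\partial_k\mathbf z_m,\mathbf v)_H=(\partial_k\mathbf z_m,\mathbf z_m-\eta\mathbf z_{m-1})_H-\eta(\partial_k\mathbf z_m,T_m\mathbf z_{m-1}-\mathbf z_{m-1})_H.$$
Theorem A.1 handles the first term and Lemma 4.2 the second. With $\eta'=\eta(1+Ck_0)<1$ and any $\varepsilon>0$, Young's inequality gives
$$\frac{\mathcal G_m-\mathcal G_{m-1}}k+|\mathbf z_m|_m^2-\eta'|\mathbf z_m|_m|\mathbf z_{m-1}|_{m-1}\le\varepsilon\sum_{j=0}^p\|\mathbf z_{m-j}\|_{1,m-j}^2+C_\varepsilon\Big(M_m^2+\sum_{j=0}^p\|\mathbf z_{m-j}\|^2\Big).$$
Summing over $m$ and fixing a small $\varepsilon$, we obtain
$$\|\mathbf z_n\|^2+k\sum_{m\le n}|\mathbf z_m|_m^2\le CD_n^2+Ck\sum_{m\le n}\|\mathbf z_m\|^2.$$
The discrete Gronwall lemma finishes the proof. ∎

**Theorem 4.4 (Stability).** *Let $p\le5$ and $k\le k_0$. If*
$$\psi_n-(a_n,b_n)\in X_n\times Y_n,\qquad(\mathcal R\psi)_n-(g_n,f_n)\in X_n^\circ\times Y_n^\circ\qquad(n\le N),$$
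*then $\mathcal N_N(\mathbf P\psi)\le CD_N$.*

*Proof.* Let $\mathbf u=\mathbf P\psi$. For $1\le j\le p$, the restriction of $\sigma(\cdot,t_{m-j})$ to $\Gamma_m$ has $C^1$ norm $O(k)$, because $\sigma(\cdot,t_m)$ vanishes there. Hence, on $\Gamma_m$, the factors $\chi_\pm\sigma$ are bounded by $Ck$, and the factors $\chi_\pm\sigma^2$ have $C^1$ norm at most $Ck^2$. It follows that
$$\|(\mathcal C^D\psi)_m\|_{s,\Gamma_m}\le Ck\sum_{j=1}^p\|\phi_{m-j}\|_{s,\Gamma_{m-j}},\qquad s\in\{0,\tfrac12\},$$
$$\|(\mathcal C^N\psi)_m\|_{-1/2,\Gamma_m}\le C\sum_{j=1}^p\big(\|\phi_{m-j}\|_{0,\Gamma_{m-j}}+k\|\lambda_{m-j}\|_{-1/2,\Gamma_{m-j}}\big).$$
We bound the time differences in $\|\mathcal C^D\psi\|_{+,n}$ by the triangle inequality and the case $s=0$. Then (4.2) gives
$$\|\mathcal C^D\psi\|_{+,n}^2+\|\mathcal C^N\psi\|_{-,n}^2\le(\varepsilon+Ck^2)\,\mathcal N_n(\mathbf u)^2+C_\varepsilon k\sum_{m<n}\|\mathbf u_m\|^2.$$
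Now apply Proposition 4.3 with $g+\mathcal C^D\psi$ and $f+\mathcal C^N\psi$ in place of $g$ and $f$. For small $\varepsilon$ and $k$ the term containing $\mathcal N_n(\mathbf u)$ is absorbed, and Gronwall's lemma concludes. ∎

### 4.3 Arbitrary motion

For the single layer equation and the A-stable formulas, no geometric hypothesis is needed. We regard densities as elements of $H^{-1}(\mathbb R^d)$ and the data as traces of a causal sequence $g_n\in H^1(\mathbb R^d)$.

**Proposition 4.5.** *Let $p\le2$ and $k>0$, and let $X_n$ be any closed subspaces of $H^{-1}(\mathbb R^d)$. There are unique $\lambda_n\in X_n$ such that the causal solution of $(\rho\partial_k-\kappa\Delta)U_n=\lambda_n$ satisfies $U_n-g_n\in X_n^\circ$. With $C$ depending only on $\rho$ and $\kappa$,*
$$\max_{n\le N}\|U_n-g_n\|^2+k\sum_{n\le N}\|\nabla(U_n-g_n)\|^2\le C(1+T)\,k\sum_{n\le N}\operatorname{dist}_{H^{-1}}\big((\rho\partial_k-\kappa\Delta)g_n,X_n\big)^2.$$

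*Proof.* The form $\langle\mu,(\rho\delta_0/k-\kappa\Delta)^{-1}\lambda\rangle$ is coercive on $H^{-1}(\mathbb R^d)$, which gives unique solvability. Let $z_n=U_n-g_n$. For every $\mu\in X_n$,
$$\rho(\partial_kz_n,z_n)+\kappa\|\nabla z_n\|^2=\langle\mu-(\rho\partial_k-\kappa\Delta)g_n,z_n\rangle.$$
We use Theorem A.1 with $\eta=0$, sum over $n$, and apply Young's inequality together with $k\sum_n\|z_n\|^2\le T\max_n\|z_n\|^2$. ∎

## 5 Consistency and error estimates

### 5.1 The structure of the discrete potentials

We fix one material and drop its sign. Let $\psi$ be smooth and causal on $\Sigma$. We let $\partial_k$ act on functions of continuous time by $\partial_kv(t)=k^{-1}\sum_j\delta_jv(t-jk)$. Then (3.1) defines $\mathcal P^k\psi$, and hence $\mathcal R\psi$ for this material, for every $t\le T$. Taylor's formula gives
$$|(\partial_k^l-\partial_t^l)v(t)|\le Ck^p\max_{[t-plk,\,t]}|\partial_t^{l+p}v|.\tag{5.1}$$

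**Proposition 5.1.** *Let $L=p+6$. There are smooth causal functions $Q_0,\dots,Q_L$, supported near $\Sigma$ and independent of $k$, with $Q_l=O(\sigma^{2l})$ and*
$$Q_1=\frac\rho\kappa\Big(\frac{\sigma^2}2\phi^e+\frac{\sigma^3}6(\mathcal H\phi-\lambda/\kappa)^e\Big)+O(\sigma^4),\tag{5.2}$$
*such that*
$$\mathcal P\psi=\sum_{l=0}^L\chi\,\partial_t^lQ_l-y,\qquad\mathcal P^k\psi=\sum_{l=0}^L\partial_k^l(\chi Q_l)-y^k.\tag{5.3}$$
*The functions $y$ and $y^k$ are continuously differentiable, and*
$$\|y^k-y\|_{C^1(\mathbb R^d\times[0,T])}+\sup_{t\le T}\|y^k(t)-y(t)\|_{H^1}\le Ck^p.$$

*Proof.* Set $Q_{-1}=0$. We construct $Q_l$ as a polynomial in $\sigma$ times a cutoff function, so that
$$\kappa\Delta Q_l-\rho Q_{l-1}=O(\sigma^{2L}).$$
The Cauchy data on $\Sigma$ are $Q_0=\phi$ and $\kappa\partial_\nu Q_0=\lambda$ for $l=0$, and zero for $l\ge1$. The coefficients are determined recursively by
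$$\Delta(\sigma^if^e)=i(i-1)\sigma^{i-2}f^e-i\sigma^{i-1}(\mathcal Hf)^e+O(\sigma^i).$$
This gives $Q_0=\phi^e-\sigma\lambda^e/\kappa+O(\sigma^2)$, then (5.2), and inductively $Q_l=O(\sigma^{2l})$.

The functions $R_l=\chi(\rho Q_{l-1}-\kappa\Delta Q_l)$ and $\chi Q_L$ are $C^{2L-1}$ in space and time, with bounded support. As distributions,
$$-\kappa\Delta(\chi Q_0)=F\psi+R_0,\qquad-\kappa\Delta(\chi Q_l)=-\rho\chi Q_{l-1}+R_l\quad(l\ge1).$$
Both $D=\partial_t$ and $D=\partial_k$ commute with $\Delta$. For either choice the following sum telescopes:
$$(\rho D-\kappa\Delta)\sum_{l=0}^LD^l(\chi Q_l)=F\psi+S_D,\qquad S_D=\sum_{l=0}^LD^lR_l+\rho D^{L+1}(\chi Q_L).$$
Moreover $\partial_t^l(\chi Q_l)=\chi\partial_t^lQ_l$, because $Q_l=O(\sigma^{2l})$. So (5.3) holds, where $y$ and $y^k$ are the causal solutions of
$$(\rho\partial_t-\kappa\Delta)y=S_{\partial_t},\qquad(\rho\partial_k-\kappa\Delta)y^k=S_{\partial_k}.$$

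The function $S_{\partial_t}$ is $C^{L-2}$. Hence all space-time derivatives of $y$ of order at most $L-2=p+4$ are bounded in $L^2(\mathbb R^d)$. We have
$$(\rho\partial_k-\kappa\Delta)(y^k-y)=S_{\partial_k}-S_{\partial_t}-\rho(\partial_k-\partial_t)y.$$
By (5.1), the right side and its space-time derivatives of order at most three are $O(k^p)$ in $L^2(\mathbb R^d)$. The same then holds for $y^k-y$, by the $L^2$ stability of BDF for the heat equation in $\mathbb R^d$, which follows from Theorem A.1 on each grid $t-k\mathbb N_0$. The embedding $H^2(\mathbb R^d)\subset L^\infty(\mathbb R^d)$ completes the proof. ∎

The next lemma is where causality enters.

**Lemma 5.2.** *Let $k\le k_0$, $x\in\Gamma(t)$, $1\le l\le L$, and write $s(\tau)=\sigma(x,\tau)$. Let $b$ be a smooth causal function of $\tau$. Put $e=1$ if $b(t)=0$ and $e=0$ otherwise. If $i\ge1$ and $i+e>l$, then*
$$\big|\partial_k^l\big(\chi(x,\cdot)s^ib\big)(t)\big|\le C\big(k^p+k^{2i+e-l}\big),$$
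*where $C$ depends on $b$ only through finitely many derivatives. The last term is absent if $s$ does not take both signs on $I=[t-plk,t]\cap[0,T]$.*

*Proof.* Suppose first that $s$ does not take both signs on $I$. On the stencil, $\chi s^ib$ is then a constant multiple of the smooth function $s^ib$. This function vanishes at $t$ to order at least $i+e>l$, so (5.1) gives the bound $Ck^p$.

Otherwise $s$ has a second zero $\tau_0<t$ in $I$. On the stencil we then have $|s(\tau)|\le C|\tau-t|\,|\tau-\tau_0|\le Ck^2$ and $|b|\le Ck^e$. The coefficients of $\partial_k^l$ are $O(k^{-l})$, which gives the second term. ∎

We call the motion *monotone* if $V$ does not change sign on any connected component of $\Sigma\cap\{t\ge0\}$. We set
$$q=p\quad\text{for monotone motion},\qquad q=\min\{p,4\}\quad\text{otherwise}.$$
We also let $C_0=1+pL\|\mathbf w\|_\infty$ and $\mathcal O(t)=\{x:\operatorname{dist}(x,\Gamma(t))\ge C_0k\}$.

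**Proposition 5.3.** *Let $p\le5$ and $k\le k_0$, and let $\psi$ be smooth and causal. For either material, the residual $(\theta^D,\theta^N)=\mathcal R_\pm\psi-\mathcal T_\pm\mathcal P_\pm\psi$ satisfies*
$$\|\theta^D\|_{L^\infty(\Sigma)}\le Ck^p,\qquad\|\theta^D\|_{C^1(\Sigma)}+\|\theta^N\|_{L^\infty(\Sigma)}\le Ck^q.$$
*Moreover, $(\mathcal P_\pm^k\psi-\mathcal P_\pm\psi)(t)=O(k^p)$ in $H^1(\mathcal O(t))\cap L^\infty(\mathcal O(t))$, uniformly in $t$.*

*Proof.* The traces $\mathcal T$ are taken from the side where $\chi(\cdot,t)=0$, and $\chi Q_l$ is $C^1$ for $l\ge1$. By (5.3), on $\Sigma$,
$$\theta^D=\partial_k(\chi Q_1-A\psi)+\sum_{l=2}^L\partial_k^l(\chi Q_l)-(y^k-y),$$
$$\theta^N=\nu\cdot\partial_k(\kappa\chi\nabla Q_1-\mathbf B\psi)+\kappa\sum_{l=2}^L\nu\cdot\partial_k^l(\chi\nabla Q_l)-\kappa\partial_\nu(y^k-y).$$
The terms with $y^k-y$ are bounded by Proposition 5.1.

*Values of $\theta^D$.* By (5.2), the remaining terms have the form $\partial_k^l(\chi\sigma^ia)$ with $a$ smooth. Here either $(l,i)=(1,3)$, or $l\ge2$ and $i=2l$. In both cases $2i-l\ge5$, so Lemma 5.2 gives $O(k^p)$.

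*Derivatives of $\theta^D$.* Let $\mathbf t\in\mathbb R^{d+1}$ be a unit vector tangent to $\Sigma$ at $(x,t)$. Differentiation in the fixed direction $\mathbf t$ commutes with $\partial_k$, and
$$\partial_{\mathbf t}(\chi\sigma^ia)=\chi\sigma^{i-1}b,\qquad b=i\,a\,\partial_{\mathbf t}\sigma+\sigma\,\partial_{\mathbf t}a.$$
The function $b$ vanishes at $(x,t)$. Lemma 5.2 applies with exponent $2(i-1)+1-l\ge4$.

*Values of $\theta^N$.* By (5.2),
$$\kappa\chi\nabla Q_1-\mathbf B\psi=\chi\sigma^2\big(\tfrac\rho2\nabla\phi^e+O(\sigma)\big).$$
The product of the last factor with $\nu(x,t)$ vanishes at $(x,t)$. So Lemma 5.2 applies with $l=1$, $i=2$, $e=1$, and exponent $4$. For $l\ge2$ it applies with $i=2l-1$ and exponent at least $3l-2\ge4$.

If the motion is monotone, then $s$ is monotone, since $\partial_t\sigma=V^e$. As $s(t)=0$, only the terms $k^p$ occur.

Finally, for $x\in\mathcal O(t)$ the function $\chi(x,\cdot)$ is constant on $[t-pLk,t]$. The last assertion thus follows from (5.1) and Proposition 5.1. ∎

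**Remark.** The correction in (3.2) is needed for consistency. As $k\to0$,
$$\mathcal C^N\psi\to\big(\rho_-\max\{-V,0\}+\rho_+\max\{V,0\}\big)\phi$$
pointwise. By Proposition 5.3, the uncorrected scheme therefore has a residual of order one.

### 5.2 Main result on the fully discrete problem

Let $\mathcal O_n=\mathcal O(t_n)$. With $\lambda$ and $\phi$ sampled at the times $t_n$, define
$$\mathcal E=k^q+\inf\Big\{\|\lambda-\lambda^I\|_{-,N}+\|\phi-\phi^I\|_{+,N}:(\lambda_n^I,\phi_n^I)\in X_n\times Y_n\Big\}.$$

**Theorem 5.4 (Convergence).** *Let $p\le5$ and $k\le k_0$, and assume that the solution of (2.1) is smooth up to $\Sigma$ from both sides. Then the solution of (3.2) satisfies*
$$\Big(k\sum_{n\le N}\|\phi_n^h-\phi(t_n)\|_{1/2,\Gamma_n}^2\Big)^{1/2}+\max_{n\le N}\Big\|k\sum_{m\le n}\big(\hat\lambda_m^h-\hat\lambda(t_m)\big)\Big\|_{-1/2,\Gamma_0}\le C\mathcal E,$$
$$\max_{n\le N}\|u_n^h-u(t_n)\|_{L^2(\mathcal O_n)}+\Big(k\sum_{n\le N}\|u_n^h-u(t_n)\|_{H^1(\mathcal O_n)}^2\Big)^{1/2}\le C\mathcal E.$$
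*The same bounds, with $\phi=\phi^h=0$ and $u=\mathcal P(\lambda,0)$, hold for (3.3) if (2.4) has a smooth causal solution.*

*Proof.* By (2.2) and Proposition 5.3, the residual $\theta=\mathcal R_-\psi-\mathcal R_+(\beta-\psi)$ satisfies
$$\|\theta^D\|_{+,N}+\|\theta^N\|_{-,N}\le Ck^q.$$
By (3.2), $(\mathcal R(\psi^h-\psi)+\theta)_n\in X_n^\circ\times Y_n^\circ$. We apply Theorem 4.4 to $\psi^h-\psi$, with $(a,b)=\psi^I-\psi$ and $(g,f)=-\theta$. For $\mathbf e=\mathbf P(\psi^h-\psi)$ this gives
$$\mathcal N_N(\mathbf e)\le C\mathcal E.\tag{5.4}$$
For (3.3) we argue in the same way, with equal materials and $Y_n=\{0\}$. In that case $\mathcal C^D=0$ and the flux equation is void.

The bound for $\phi^h-\phi=\mathsf j\mathbf e$ follows from the trace theorem. In $\Omega_-$ we have $u^h-u=e_-+(\mathcal P^k_--\mathcal P_-)\psi$, and similarly in $\Omega_+$. So the bound for the temperature follows from (5.4) and Proposition 5.3.

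For the flux, take $\varphi\in H^{1/2}(\Gamma_0)$ and $v_m=(E\varphi)\circ\Phi_{t_m}^{-1}$. By (4.1),
$$\langle\hat\lambda_m^h-\hat\lambda(t_m),\varphi\rangle=\rho_-(\partial_ke_{-,m},v_m)+\kappa_-(\nabla e_{-,m},\nabla v_m)_{\mathbb R^d\setminus\Gamma_m}.$$
We multiply by $k$, sum over $m\le n$, and sum by parts in the first term. Since $\|v_m-v_{m-1}\|\le Ck\|\varphi\|_{1/2,\Gamma_0}$, the result is at most $C\mathcal N_N(\mathbf e)\|\varphi\|_{1/2,\Gamma_0}$. ∎

Take discontinuous polynomials of degree $\ell$ for $X_h$ and continuous polynomials of degree $\ell+1$ for $Y_h$, on a shape-regular mesh of size $h$. Then $\mathcal E=O(k^q+h^{\ell+3/2})$, with no relation between $h$ and $k$.

**Remark.** The excluded strip is easily filled. On each side, extrapolate $u_n^h$ along normals by the polynomial through the points $|\sigma|=jC_0k$, $1\le j\le p$. The exact solution and the consistency error contribute $O(k^p)$ pointwise. The field $\mathbf e_n$ contributes at most $Ck^{1/2}\|\mathbf e_n\|_{1,n}\le C\mathcal E$ in $L^2$. The extrapolated temperature thus has error at most $C\mathcal E$ in $L^2(\mathbb R^d)$ at every step.

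## 6 A free boundary problem

### 6.1 The algorithm

We now let the interface be unknown. With all material constants equal to one, the model of crystal growth with surface tension and kinetic undercooling [7, 23] reads
$$u=\mathcal P(V,0),\qquad V+\mathcal H+u+f=0\quad\text{on }\Gamma(t).\tag{6.1}$$
Here $f$ is a given smooth external temperature. The first equation combines the heat equation in both phases with the Stefan condition.

Let $\Gamma_*=\Gamma(0)$, and let $\Xi:\Gamma_*\times[-1,1]\to\mathbb R^d$ be a smooth embedding with $\Xi(y,0)=y$, whose second coordinate increases outward. Normal coordinates are one example, and polar coordinates for star-shaped crystals are another. We assume that (6.1) has a solution of the form
$$\Gamma(t)=\{\Xi(y,r(y,t)):y\in\Gamma_*\},\qquad r\text{ smooth and causal},\quad|r|<1\text{ for }t\le T.$$
Such a family of surfaces is generated by a flow, as in Section 2.

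Let $J>0$ be the Jacobian of $\Xi$, so that $V\,d\Gamma=J(y,r)\,\partial_tr\,dy$. Let $U(y,t)=u(\Xi(y,r(y,t)),t)$. This function is smooth, as one sees by increasing $L$ in Proposition 5.1. The second equation in (6.1) becomes
$$\partial_tr=\mathsf a[r]:\nabla^2r+\mathsf b[r]-\mathsf c[r]\,U\qquad\text{on }\Gamma_*.$$
The coefficients are smooth functions of $(y,t,r,\nabla r)$, and $\mathsf a$ is symmetric and positive definite.

Let $\bar v_n=\sum_{j=1}^p(-1)^{j+1}\binom pjv_{n-j}$ denote extrapolation of order $p$. We compute causal sequences $r_n^k$ and $U_n^k$ from
$$\partial_kr_n^k-\mathsf a[\bar r_n^k]:\nabla^2r_n^k=\mathsf b[\bar r_n^k]-\mathsf c[\bar r_n^k]\,\bar U_n^k,\tag{6.2}$$
$$U_n^k(y)=\sum_{j=1}^n\int_{\Gamma_*}\omega_{n-j}\big(\Xi(y,r_n^k(y))-\Xi(y',r_j^k(y'))\big)\,J(y',r_j^k(y'))\,\partial_kr_j^k(y')\,dy'.\tag{6.3}$$
The coefficients in (6.2) are evaluated at time $t_n$. Each step consists of one linear elliptic problem on $\Gamma_*$ and one evaluation of a CQ potential.

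### 6.2 The analysis

**Theorem 6.1.** *Let $1\le p\le5$. For $k\le k_0$, the scheme (6.2)–(6.3) defines $r_n^k\in W^{2,5}(\Gamma_*)$ for all $n\le N$, and*
$$\max_{n\le N}\Big(\|r_n^k-r(t_n)\|_{C^1(\Gamma_*)}+\|U_n^k-U(t_n)\|_{L^5(\Gamma_*)}\Big)\le Ck^p.$$

*Proof.* Let $e_m=r_m^k-r(t_m)$ and
$$E_n^5=k\sum_{m\le n}\Big(\|k^{-1}(e_m-e_{m-1})\|_{L^5}^5+\|e_m\|_{W^{2,5}}^5\Big).$$
Since $5>d+1$, the parabolic Sobolev embedding applies to the piecewise linear interpolant in time. Together with Hölder's inequality, it gives
$$\|e_m\|_{C^1}\le CE_m,\qquad\|e_m-e_j\|_{L^5}\le t_{m-j}^{4/5}E_m\quad(j<m).\tag{6.4}$$
We argue by induction on $n$. Assume that $\|e_m\|_{C^1}\le\varepsilon_0$ for $m<n$, where $\varepsilon_0$ is small and fixed below.

*Step 1: the kernels.* Put $z=s^{1/2}|x|$. Then $G=e^{-z}/(4\pi|x|)$ for $d=3$, and $G=K_0(z)/(2\pi)$ for $d=2$. Let $G_0$ be the Laplace kernel. In every sector $|\arg s|\le\vartheta<\pi$, these formulas give
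$$|G|+|x|\,|\nabla G|\le C|s|^{-1/4}|x|^{3/2-d},\qquad|\nabla G-\nabla G_0|\le C|s|^{1/4}|x|^{3/2-d}.$$
Since $G_0$ does not depend on $s$, it affects only the weight with $j=0$. Theorem A.2 therefore yields
$$\begin{aligned}|\omega_j(x)|+|x|\,|\nabla\omega_j(x)|&\le Ck\,t_{j+1}^{-3/4}|x|^{3/2-d}&&(j\ge0),\\|\nabla\omega_j(x)|&\le Ck\,t_j^{-5/4}|x|^{3/2-d}&&(j\ge1).\end{aligned}\tag{6.5}$$

*Step 2: the temperature.* We claim that
$$\|U_m^k-U(t_m)\|_{L^5}\le C(k^p+E_m),\qquad m<n.\tag{6.6}$$
Let $\widetilde U_m$ be given by (6.3) with the exact heights and the exact densities $\mu_j=(J\partial_tr)(t_j)$. This is the trace of $\mathcal P^k(V,0)$ on the exact interface. Since $\phi=0$, the Dirichlet correction vanishes, and the first bound in Proposition 5.3 gives $\widetilde U_m=U(t_m)+O(k^p)$ uniformly.

For $0\le\alpha\le1$, set
$$Z_\alpha=\Xi\big(y,r(y,t_m)+\alpha e_m(y)\big)-\Xi\big(y',r(y',t_j)+\alpha e_j(y')\big).$$
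Because $\Xi$ is a smooth embedding, $|Z_\alpha|\ge c|y-y'|$. The vector field $(\partial_r\Xi)\circ\Xi^{-1}$ is Lipschitz, so
$$|\partial_\alpha Z_\alpha|\le C|Z_\alpha|\,\|e_m\|_{C^1}+C|e_m(y')-e_j(y')|.$$
With $\mu_j^k=J(\cdot,r_j^k)\,\partial_kr_j^k$, we have
$$U_m^k-\widetilde U_m=\sum_{j\le m}\int_{\Gamma_*}\Big(\omega_{m-j}(Z_1)(\mu_j^k-\mu_j)+\mu_j\int_0^1\nabla\omega_{m-j}(Z_\alpha)\cdot\partial_\alpha Z_\alpha\,d\alpha\Big)dy'.$$
Here $\mu_j$ is bounded and $|\mu_j^k-\mu_j|\le C(|\partial_ke_j|+|e_j|+k^p)$. The kernel $|y-y'|^{3/2-d}$ defines a bounded operator on $L^5(\Gamma_*)$. By (6.5),
$$\|U_m^k-\widetilde U_m\|_{L^5}\le Ck\sum_{j\le m}t_{m-j+1}^{-3/4}\big(\|\partial_ke_j\|_{L^5}+\|e_j\|_{L^5}+k^p+\|e_m\|_{C^1}\big)+Ck\sum_{j<m}t_{m-j}^{-5/4}\|e_m-e_j\|_{L^5}.$$
Hölder's inequality, with $\frac34\cdot\frac54<1$, and (6.4) prove (6.6).

*Step 3: the height.* For $m\le n$, (6.4) gives $\|\bar r_m^k-r(t_m)\|_{C^1}\le C\min\{\varepsilon_0+k,\ k^p+E_{m-1}\}$. Thus (6.2) is an elliptic equation whose continuous leading coefficient is uniformly close to a smooth one. For small $\varepsilon_0$ and $k$ it is uniquely solvable in $W^{2,5}$.

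We subtract the exact equation at time $t_m$, use (6.6), and freeze the leading coefficient at $t_n$. With $\mathcal A=\operatorname{div}(\mathsf a[r(t_n)]\nabla\,\cdot\,)-1$, we obtain
$$\|\partial_ke_m-\mathcal Ae_m\|_{L^5}\le C(\varepsilon_0+k+t_n-t_m)\|e_m\|_{W^{2,5}}+C(k^p+E_m),\qquad m\le n.$$
Summation by parts shows that
$$k\sum_{m\le n}(t_n-t_m)^5\|e_m\|_{W^{2,5}}^5\le T^4k\sum_{m<n}E_m^5.$$
Theorem A.3 now gives
$$E_n^5\le C(\varepsilon_0+k)^5E_n^5+Ck^{5p}+Ck\sum_{m\le n}E_m^5.$$
The same inequality holds for every smaller index. We fix $\varepsilon_0$ and $k_0$ so that the terms containing $E_n$ can be absorbed. Gronwall's lemma then gives $E_n\le Ck^p$, with $C$ independent of $n$. By (6.4), $\|e_n\|_{C^1}\le\varepsilon_0$ for small $k$, which closes the induction. The assertion follows from (6.4) and (6.6). ∎

## 7 Conclusions

For heat problems, multistep CQ does not need a time-invariant geometry. The standard kernels give stable, high order methods for prescribed moving interfaces, and a convergent high order time discretization of a Stefan problem.

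The results have limits. The convergence rates assume smooth interfaces, smooth causal solutions and exact surface integrals. In Theorem 5.4 the flux error is integrated in time, and for BDF(5) with non-monotone motion we prove only order four. Theorem 6.1 concerns the time discretization of the model with equal materials. Its spatial discretization, and the two-material version, remain open.

## Appendix A. Background material

### A.1 Multipliers for BDF

**Theorem A.1** ([10, 20]; see also [2]). *For $1\le p\le5$ there are $\eta\in[0,1)$, with $\eta=0$ if $p\le2$, and a symmetric positive definite matrix $(g_{ij})_{i,j=1}^p$ with the following property. For every sequence $z_m$ in a real inner product space,*
$$k\,(\partial_kz_m,z_m-\eta z_{m-1})\ge\mathcal G_m-\mathcal G_{m-1},\qquad\mathcal G_m=\sum_{i,j=1}^pg_{ij}(z_{m-p+i},z_{m-p+j}).$$

### A.2 CQ weights

**Theorem A.2** (cf. [12, 17]). *For $p\le6$ there is $\vartheta_p<\pi$ with the following property. Let $K$ be analytic in $\mathbb C\setminus(-\infty,0]$, with $|K(s)|\le M|s|^{-\mu}$ for $|\arg s|\le\vartheta_p$ and some $\mu\in\mathbb R$. Then the Taylor coefficients $w_j$ of $K(\delta(\zeta)/k)$ satisfy $|w_j|\le C_\mu Mk\,t_{j+1}^{\mu-1}$.*

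Indeed, $\delta(e^{-z})$ lies in such a sector and has modulus comparable to $|z|$ on a Hankel contour truncated at $|\operatorname{Im}z|=\pi$ [12]. The bound follows from Cauchy's formula on this contour, with an arc of radius $1/(j+1)$.

### A.3 Discrete maximal regularity

**Theorem A.3** ([13]; see also [1]). *Let $\mathcal A=\operatorname{div}(\mathsf a\nabla\,\cdot\,)-1$ on a smooth closed manifold, with $\mathsf a$ smooth, symmetric and positive definite. For $p\le6$, $1<s<\infty$ and every causal sequence,*
$$\sum_{m\le n}\Big(\|k^{-1}(e_m-e_{m-1})\|_{L^s}^s+\|e_m\|_{W^{2,s}}^s\Big)\le C\sum_{m\le n}\|\partial_ke_m-\mathcal Ae_m\|_{L^s}^s.$$
*The constant is independent of $k$ and $n$, and is uniform over compact families of coefficients.*

The abstract theorem of [13] applies because Gaussian heat kernel bounds make $-\mathcal A$ $R$-sectorial of angle zero. First differences are controlled by $\partial_ke$ because $\delta(\zeta)/(1-\zeta)$ has no zeros in the closed unit disc.

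## References

1. G. Akrivis, B. Li, C. Lubich, Combining maximal regularity and energy estimates for time discretizations of quasilinear parabolic equations, *Math. Comp.* 86 (2017).
2. G. Akrivis, C. Lubich, Fully implicit, linearly implicit and implicit–explicit backward difference formulae for quasi-linear parabolic equations, *Numer. Math.* 131 (2015).
3. D. N. Arnold, P. J. Noon, Coercivity of the single layer heat potential, *J. Comput. Math.* 7 (1989).
4. A. Barnett, C. L. Epstein, L. Greengard, S. Jiang, J. Wang, Explicit unconditionally stable methods for the heat equation via potential theory, *Pure Appl. Anal.* 1 (2019).
5. R. Brügger, H. Harbrecht, J. Tausch, Boundary integral operators for the heat equation in time-dependent domains, *Integral Equations Operator Theory* 94 (2022).
6. R. Chapko, R. Kress, Rothe's method for the heat equation and boundary integral equations, *J. Integral Equations Appl.* 9 (1997).
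7. X. Chen, F. Reitich, Local existence and uniqueness of solutions of the Stefan problem with surface tension and kinetic undercooling, *J. Math. Anal. Appl.* 164 (1992).
8. M. Costabel, Boundary integral operators for the heat equation, *Integral Equations Operator Theory* 13 (1990).
9. M. Costabel, E. Stephan, A direct boundary integral equation method for transmission problems, *J. Math. Anal. Appl.* 106 (1985).
10. G. Dahlquist, G-stability is equivalent to A-stability, *BIT* 18 (1978).
11. U. Gianazza, G. Savaré, Abstract evolution equations on variable domains: an approach by minimizing movements, *Ann. Scuola Norm. Sup. Pisa* 23 (1996).
12. B. Jin, B. Li, Z. Zhou, Correction of high-order BDF convolution quadrature for fractional evolution equations, *SIAM J. Sci. Comput.* 39 (2017).
13. B. Kovács, B. Li, C. Lubich, A-stable time discretizations preserve maximal parabolic regularity, *SIAM J. Numer. Anal.* 54 (2016).
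14. A. R. Laliena, F.-J. Sayas, Theoretical aspects of the application of convolution quadrature to scattering of acoustic waves, *Numer. Math.* 112 (2009).
15. C. Lehrenfeld, M. Olshanskii, An Eulerian finite element method for PDEs in time-dependent domains, *ESAIM Math. Model. Numer. Anal.* 53 (2019).
16. M. López-Fernández, S. Sauter, Generalized convolution quadrature with variable time stepping, *IMA J. Numer. Anal.* 33 (2013).
17. C. Lubich, Convolution quadrature and discretized operational calculus I, *Numer. Math.* 52 (1988).
18. C. Lubich, D. Mansour, C. Venkataraman, Backward difference time discretization of parabolic differential equations on evolving surfaces, *IMA J. Numer. Anal.* 33 (2013).
19. C. Lubich, R. Schneider, Time discretization of parabolic boundary integral equations, *Numer. Math.* 63 (1992).
20. O. Nevanlinna, F. Odeh, Multiplier techniques for linear multistep methods, *Numer. Funct. Anal. Optim.* 3 (1981).
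21. T. Qiu, A. Rieder, F.-J. Sayas, S. Zhang, Time-domain boundary integral equation modeling of heat transmission problems, arXiv:1711.02375.
22. A. Rieder, F.-J. Sayas, J. M. Melenk, Runge–Kutta approximation for $C_0$-semigroups in the graph norm with applications to time domain boundary integral equations, arXiv:2003.01996.
23. J. A. Sethian, J. Strain, Crystal growth and dendritic solidification, *J. Comput. Phys.* 98 (1992).
24. J. Tausch, Nyström method for BEM of the heat equation with moving boundaries, *Adv. Comput. Math.* 45 (2019).
25. A. Veeser, Error estimates for semi-discrete dendritic growth, *Interfaces Free Bound.* 1 (1999).
26. J. Wang, L. Greengard, S. Jiang, Integral equation methods for the heat equation in stationary and moving geometries, arXiv:2612.14226.
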